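\documentclass{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\def\p{\partial}
\def\e{\epsilon}
\title{\bf Next-to-leading order $\langle\phi\rangle$, $\langle\phi^2\rangle$ and the dynamical scalar mass with the full Yukawa fermion loop in the inflationary de Sitter spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
We study a light minimally coupled scalar with cubic and quartic self interactions and a Yukawa coupling $g$ to a massless fermion, in the inflationary de Sitter background. Existing late time results for this theory are either of leading infrared order, or keep only the local part of the fermion loop. We obtain the complete next-to-leading order, with the non-local part retained and to all orders in $g\phi/H$. Two functions are needed. The first is the two loop potential of the scalar zero mode, which we evaluate in terms of polygamma functions and one convergent double series. It determines $\langle\phi\rangle$ and $\langle\phi^2\rangle$ up to relative errors ${\cal O}(g^4)$. The second is a field dependent diffusion coefficient, which we reduce to a single integral. Together they determine the relaxation rates and the dynamically generated mass to the same accuracy. We also show that the local and non-local secular logarithms of the one loop self energy cancel. The results reproduce the known flat space two loop potential, the $g^6$ term of the quartic beta function and the subleading stochastic equation of the pure scalar theory.
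\end{abstract}

\tableofcontents

\section{Introduction}\label{S1}

Primordial inflation accounts for the flatness and the large scale homogeneity of the universe, and its quantum fluctuations seed the structures we observe~\cite{Mukhanov}. The geometry of this epoch is close to de Sitter. Light fields get strongly excited in it, and their late time expectation values must be known before one can estimate any backreaction on the expansion.

For a massless minimally coupled scalar this is a non-perturbative question. The free field has no de Sitter invariant vacuum~\cite{Allen}, and loop corrections grow as powers of the logarithm of the scale factor~\cite{Onemli}. The stochastic formalism resums the leading logarithms~\cite{SY,TW}. Its equilibrium state is also obtained by treating the zero mode on the Euclidean sphere exactly~\cite{Raj,BM,LMT,BS}. For purely scalar theories the subleading orders are by now well understood~\cite{GS,Mir,CGPR,MTW,BHS}.

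Much less is known with fermions. The one loop scalar self energy of the Yukawa theory was found in~\cite{DW}. Miao and Woodard~\cite{MW} solved the theory at leading logarithm order, by inserting the one loop potential of~\cite{CR} into the stochastic equation. The running of the couplings was incorporated in~\cite{HMN}. Leading order correlators were studied in~\cite{BK}, where the next order was explicitly left out. Along a different line, Bhattacharya and Dutta Choudhury~\cite{BD} considered the potential $\lambda\phi^4/4!+\beta\phi^3/3!$. They estimated $\langle\phi\rangle$, $\langle\phi^2\rangle$ and the dynamical mass by promoting three loop series to autonomous equations~\cite{KV}, keeping the local part of each fermion loop. Local approximations have since been carried to the two loop self energy~\cite{BD2} and to the 2PI action~\cite{2PI}. None of these calculations gives the complete first correction to the result of~\cite{MW}.

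In this paper we compute that correction for the model of~\cite{BD}. The main results are the potential \eqref{U}, \eqref{X}, the expectation values \eqref{vev}, and the diffusion coefficient \eqref{D}, \eqref{z}. The zero mode expansion, the Markovian expansion of~\cite{Mir} and the spectral decomposition of the fermion bubble (see~\cite{AQYZ} and references therein) are existing tools. An exact two loop de Sitter potential was recently found for the scalar $O(N)$ model~\cite{BCM}. To the best of our knowledge, its Yukawa counterpart and the diffusion coefficient obtained below are new.

Section~\ref{S2} sets up the expansion. Section~\ref{S3} treats $\langle\phi\rangle$ and $\langle\phi^2\rangle$, Section~\ref{S4} treats the dynamical mass, and we conclude in Section~\ref{S5}. Two integrals and the consistency checks are given in the appendices. We set $c=\hbar=H=1$, work in $d=n+1=4-2\e$ dimensions, and write $\kappa=1/16\pi^2$ and $\zeta_k=\zeta(k)$. The digamma function is $\psi$, and $\gamma$ is Euler's constant.

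\section{The basic set up}\label{S2}

The metric is $ds^2=-dt^2+a^2d\vec x^{\,2}$, with $a=e^t$. Its Euclidean section is the unit sphere, whose volume in four dimensions is ${\cal V}=8\pi^2/3$. The Euclidean Lagrangian reads
\begin{equation}
{\cal L}=\frac12(\nabla\phi)^2+V(\phi)+\bar\Psi(\slashed\nabla+g\phi)\Psi,\qquad
V=\tau\phi+\frac{M^2}{2}\phi^2+\frac{\beta}{3!}\phi^3+\frac{\lambda}{4!}\phi^4 .
\end{equation}
Here $M^2$ includes any coupling to the curvature. We denote by $N$ the number of fermion components, so that $N=4$ for one Dirac field. For a constant scalar background $\varphi$ we put
\begin{equation}
m=g\varphi,\qquad q=m^2,\qquad Q=1+q .
\end{equation}

The fermion loop competes with the self interaction when $m\sim1$. We therefore expand in $g^2$ at fixed $m$, $\tau/g$, $M^2/g^2$, $\beta/g^3$ and $\lambda/g^4$. A vertex with $j$ scalar legs is then ${\cal O}(g^j)$, whether it comes from $V$ or from a fermion loop.

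We use the $\overline{\rm MS}$ scheme at $\mu=e^{-\gamma}$. This amounts to replacing $(4\pi)^{-d/2}\Gamma(1-\e)$ by $\kappa$ for each loop. With $R=d(d-1)$, the standard one loop counterterms of order $g^2$ for the kinetic term and the fermion mass, and the one induced in the potential by the fermion, are
\begin{equation}
\delta Z=-\frac{N\kappa g^2}{2\e},\qquad \delta m=\frac{3\kappa g^2}{2\e}\,m,\qquad
\delta V=-\frac{N\kappa}{\e}\left(\frac{Rq}{24}+\frac{q^2}{4}\right).
\label{ct}
\end{equation}
Our results will involve the functions
\begin{align}
S(q)&=\sum_{j\ge1}s_j=\gamma+{\rm Re}\,\psi(1+im),\qquad s_j=\frac{q}{j(j^2+q)},\nonumber\\
T(q)&=\zeta_2-{\rm Re}\,\psi'(1+im),\qquad
\Omega(q)=q^2\sum_{j>k\ge1}\frac{j^2-k^2}{jk\,(j^2+q)^2(k^2+q)^2}.
\label{STO}
\end{align}
A dot on these and other functions of $q$ means $d/dq$.

Let $\theta$ be the geodesic distance, $u=\sin^2(\theta/2)$ and $v=1-u$. The fermion propagator equals $A(\theta)+B(\theta)\slashed{e}$ times the parallel propagator, where $e$ is the unit tangent to the geodesic~\cite{CR,Muck}. The two functions are regular at $\theta=\pi$ and satisfy
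\begin{equation}
B'+\frac n2\cot\frac\theta2\,B+mA=0,\qquad A'-\frac n2\tan\frac\theta2\,A+mB=0 ,
\label{Dirac}
\end{equation}
with $B\to\kappa(1-\e)u^{-n/2}$ as $u\to0$. The coincidence limit is $A(0)=\kappa mc$, where~\cite{CR,MW}
\begin{equation}
c=\frac{\Gamma(\e-1)\,|\Gamma(2-\e+im)|^2}{\Gamma(1-\e)\,|\Gamma(1+im)|^2}=-\frac Q\e+c_0+\e c_1+\dots,\qquad c_0=Q(2S-1)+2 .
\label{c}
\end{equation}
The condensate is $\langle\bar\Psi\Psi\rangle=-N\kappa mc$, and the connected two point function of $\bar\Psi\Psi$ is $N(B^2-A^2)$. We abbreviate
\begin{equation}
I[h]=\frac1\kappa\int d^dx\sqrt g\,(B^2-A^2)\,h(\theta).
\end{equation}
Differentiating the condensate with respect to $m$ gives
\begin{equation}
I[1]=\p_m(mc)=-\frac{1+3q}{\e}+P_0+\e P_1+\dots,\qquad P_0=(1+3q)(2S-1)+2+4qQ\dot S .
\label{I1}
\end{equation}
On harmonics of degree $L$, the scalar kinetic operator is $L(L+n)+\Sigma(L)$, with
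\begin{equation}
\Sigma(L)=V''-N\kappa g^2\,\Pi(L),\qquad \Pi(L)=I[C_L].
\label{Sigma}
\end{equation}
Here $C_L$ is the zonal harmonic, normalised to one at $\theta=0$.

Finally, we need the massless scalar propagator with its zero mode removed. It is the series of~\cite{Onemli} with a constant in place of the de Sitter breaking term,
\begin{equation}
G=\kappa\left[G_c+u^{\e-1}-\frac{(2-\e)(1-\e)}{\e}\,u^\e+\sum_{k\ge1}\left(g_ku^k-\tilde g_ku^{k+\e}\right)\right].
\label{G}
\end{equation}
The coefficients $g_k$, $\tilde g_k$ are finite and become equal at $\e=0$. The constant follows by subtracting the zero mode from the coincident massive propagator and sending the mass to zero,
\begin{equation}
G_c=\frac{\Gamma(3-2\e)\left[\pi\cot\pi\e-\psi(d)-\gamma\right]}{\Gamma(1-\e)\Gamma(2-\e)}=\frac2\e-\frac{23}{3}+{\cal O}(\e).
\end{equation}

\section{Computation of the zero mode potential and the resummed $\langle\phi\rangle$, $\langle\phi^2\rangle$}\label{S3}

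As in~\cite{Raj,BM}, we identify the late time state with the Euclidean vacuum. We write $\phi=\varphi+\chi$, with $\varphi$ constant and $\int\chi=0$. Integrating out $\Psi$ and $\chi$ leaves a distribution $e^{-W}$ for $\varphi$, where $W={\cal V}U(\varphi)$. No term linear in $\chi$ appears. Graphs with two insertions of $\Sigma$, or with a vertex of higher order in $\chi$, are at most ${\cal O}(g^4)$. Before the overall subtraction we thus have
\begin{equation}
U=V+U_f+\delta V+\frac\kappa2(V''+\delta V'')\,G_c-\frac{N\kappa g^2}{2}I[G]+\delta m\,\p_mU_f+{\cal O}(g^4),
\label{Ubare}
\end{equation}
with $\p_mU_f=-N\kappa mc$. We drop field independent terms, which include the contribution of $\delta Z$.

\subsection{Computation of the one loop terms}

Using \eqref{ct}, \eqref{c} and $R/12=1-7\e/6+\e^2/3$, we find
\begin{equation}
U_f+\delta V=-\frac{N\kappa}{2}F(q),\qquad F(q)=\int_0^q dq\left(2QS-q-\frac16\right).
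\label{F}
\end{equation}
Up to its quadratic and quartic terms, this is the potential of~\cite{MW}. The pole of $G_c$ multiplying $V''$ is subtracted as $2R/(12\e)$. This replaces $G_c$ by $-16/3$, so that
\begin{equation}
\langle\chi^2\rangle_{\rm ren}=-\frac1{3\pi^2}.
\label{chi}
\end{equation}

\subsection{Computation of the two loop graph}

We write the remaining terms of \eqref{Ubare} as $-N\kappa^2g^2X_b/2$. Near $u=0$ the measure in $I$ is
\begin{equation}
(1-\e)\,u^{\e-2}\left[1-ru+\dots\right]du,\qquad r=1-\e+\frac{(3-2\e)\,q}{(1-\e)^2}.
\label{meas}
\end{equation}
Hence the sum over $k$ in \eqref{G} survives as $\e\to0$ only through the $k=1$ pole, which is independent of $q$. We are left with
\begin{equation}
X_b=G_c\left[I[1]+\frac1\e\left(\frac R{12}+3q\right)\right]+I[u^{\e-1}]-\frac{(2-\e)(1-\e)}{\e}I[u^\e]+\frac{3qc}{\e}.
\label{Xb}
\end{equation}

The most singular integral, $I[u^{\e-1}]$, can be eliminated exactly. Let $f_\pm=\sin^n\theta\,(B^2\pm A^2)$ and $f_0=\sin^n\theta\,AB$. Then \eqref{Dirac} gives
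\begin{equation}
f_-'=-\frac{nf_+}{\sin\theta},\qquad f_+'=-\frac{nf_-}{\sin\theta}-4mf_0,\qquad f_0'=-mf_+ .
\end{equation}
It follows that, for any function $E(\theta)$,
\begin{equation}
\frac{d}{d\theta}\left[\frac{\sin\theta}{n}(E''-4qE)f_-+E'f_++4mEf_0\right]
=f_-\left\{\frac{[\sin\theta\,(E''-4qE)]'}{n}-\frac{nE'}{\sin\theta}\right\}.
\label{ibp}
\end{equation}
We choose $E=u^{\e-1}$. The $u^{\e-2}$ terms in the braces cancel, leaving
\begin{equation*}
\frac2n\left\{2{\cal D}\,u^{\e-1}+\e\left[(1-\e)^2+4q\right]u^\e\right\},\qquad {\cal D}=(1-\e)^3+(1-2\e)q .
\end{equation*}
There is no boundary term at $\theta=\pi$. At $\theta=0$, all $d$-dependent powers vanish in dimensional regularisation, and the square bracket on the left of \eqref{ibp} reduces to $-2^d(1-\e)A(0)^2$. Multiplying by the area $2\pi^{d/2}/\Gamma(d/2)$ of the unit $n$-sphere, we obtain
\begin{equation}
I[u^{\e-1}]=\frac{n\,q\,c^2-\e\left[(1-\e)^2+4q\right]I[u^\e]}{2{\cal D}} .
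\label{Iconf}
\end{equation}

For $I[u^\e]$, we integrate the two terms shown in \eqref{meas} exactly and expand the rest in $\e$. This gives
\begin{equation}
I[u^\e]=I[1]+(1-\e)\frac{r}{2\e}+\e J+{\cal O}(\e^2).
\label{Ie}
\end{equation}
Here $J$ is the Hadamard finite part of $I[\ln u]$ in four dimensions, with the cut-off placed on $u$. It is evaluated in Appendix~\ref{A},
\begin{equation}
J=-1-2q+2(1+2q)S-2(1+3q)S^2+4q\dot S-4qQ\left(4S\dot S+\dot T-2\Omega\right).
\label{J}
\end{equation}

We now substitute \eqref{Iconf} and \eqref{Ie} into \eqref{Xb}. Up to constants, the first and third terms add up to
\begin{equation*}
\frac{3q}{\e^2}-\frac{11q}{2\e}-2J-\frac{14}{3}P_0+2q ,
\end{equation*}
whereas the second and fourth add up to
\begin{equation*}
-\frac{3qQ}{2\e^2}+\frac{q(4Q+3)}{2\e}+\frac{q}{2Q}\left[3c_0^2-2(4Q+3)c_0+8Q^2+Q+3\right]+\frac{(1+3q)(1+4q)}{4Q}.
\end{equation*}
Note that $c_1$, $P_1$ and all the non-polynomial poles have cancelled. Thus
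\begin{equation}
X_b=\frac{Rq}{12}\left(\frac{3}{2\e^2}-\frac1{4\e}\right)-q^2\left(\frac{3}{2\e^2}-\frac2\e\right)+X(q).
\label{poles}
\end{equation}
The poles are removed by the usual $R\phi^2$ and $\phi^4$ counterterms. The finite part is
\begin{align}
X(q)={}&(4+18q+6q^2)S^2-\left(\frac{40}{3}+44q+14q^2\right)S+\frac{509}{24}q+\frac{19}{2}q^2\nonumber\\
&-8q\dot S+8qQ\left[\left(4S-\frac73\right)\dot S+\dot T-2\Omega\right].
\label{X}
\end{align}

\subsection{Resummation and the non-perturbative $\langle\phi\rangle$, $\langle\phi^2\rangle$}

Collecting the terms, the renormalised potential reads
\begin{equation}
U=V-\frac{N}{32\pi^2}F(q)-\frac{V''}{6\pi^2}-\frac{Ng^2}{512\pi^4}X(q)+{\cal O}(g^4).
\label{U}
\end{equation}
The first two terms are the leading order, and the last two are the full correction to it. The integral over $\varphi$ is now done without any expansion. Since $\langle\chi\rangle=0$ by symmetry, we have
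\begin{equation}
\langle\phi\rangle=\overline{\varphi},\qquad \langle\phi^2\rangle=\overline{\varphi^2}-\frac1{3\pi^2},\qquad
\overline{h}\equiv\frac{\int d\varphi\,h\,e^{-8\pi^2U/3}}{\int d\varphi\,e^{-8\pi^2U/3}} .
\label{vev}
\end{equation}
The neglected terms are ${\cal O}(g^4)$ relative to the natural sizes $1/g$ and $1/g^2$.

Let us specialise to the massless model of~\cite{BD}. We fix $\tau$ and $M^2$ by $U'(0)=U''(0)=0$, and define $\lambda_r=U''''(0)$. Then
\begin{equation}
U=\frac{\beta}{3!}\varphi^3+\frac{\lambda_r}{4!}\varphi^4-\frac{N\kappa}{2}\hat F(q),
\end{equation}
where $\hat F$ is $F+\kappa g^2X$ with its Taylor terms below $q^3$ removed. At leading order,
\begin{equation}
\frac{d\hat F}{dq}=2QS-2\zeta_3q=2q^2\sum_{j\ge2}\frac{j^2-1}{j^3(j^2+q)}>0 .
\label{Fdot}
\end{equation}

As already noted in~\cite{MW}, the fermion eventually makes $U$ negative, so the state is only metastable. The integrals in \eqref{vev} are to be cut off inside the barrier, at any point where $W\gg1$, and the resulting ambiguity is ${\cal O}(e^{-W})$. For example, with $N=4$, $\beta=0$ and $\lambda_r=g^4$, \eqref{Fdot} puts the barrier at $\ln m\simeq\pi^2/3+\zeta_3-\gamma$. This gives $m\simeq50$ and $W\simeq m^4/12>10^5$. We assume such a high barrier throughout.

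To first order in $\beta$, \eqref{vev} gives $\langle\phi\rangle=-{\cal V}\beta\,\overline{\varphi^4}/6$. An integration by parts gives $\overline{\varphi U'}=1/{\cal V}$. Combining the two,
\begin{equation}
\langle\phi\rangle=-\frac{\beta}{\lambda_r}\left[1+\frac N6\,\overline{q\,\frac{d\hat F}{dq}}\,\right]+{\cal O}(\beta^3),
\label{lin}
\end{equation}
with the average taken at $\beta=0$. For $g=0$ this is the stochastic value $-\beta/\lambda$ of~\cite{BJ}, rather than the estimate $-0.364\,\beta/\lambda$ of~\cite{BD}. By \eqref{Fdot}, the Yukawa interaction increases $|\langle\phi\rangle|$ at fixed $\lambda_r$ and vanishing mass, contrary to the trend found in~\cite{BD}.

For $\lambda_r\gg g^4$ we may keep only $\hat F=(F_3+\kappa g^2X_3)q^3$. From \eqref{F} and \eqref{X}, $F_3=\frac23(\zeta_3-\zeta_5)\simeq0.110$ and
\begin{align}
X_3={}&50\zeta_3^2-104\zeta_3\zeta_5-14\zeta_3+\frac{244}{3}\zeta_5-80\zeta_6-\frac{280}{3}\zeta_7+168\zeta_8\nonumber\\
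&-16\sum_{j>k\ge1}\left(\frac1{j^3k^5}-\frac1{j^5k^3}\right)\simeq0.638 .
\end{align}
Putting $\varphi^2=3y^2/(\pi\sqrt{\lambda_r})$, we have $W=y^4-\alpha y^6$ at $\beta=0$, where
\begin{equation}
\alpha=\frac{9N}{4\pi^3}\,\frac{g^6}{\lambda_r^{3/2}}\left(F_3+\kappa g^2X_3\right).
\end{equation}
For the weight $e^{-y^4}$, the averages of $y^2$, $y^4$, $y^6$ and $y^8$ are respectively $\varrho$, $1/4$, $3\varrho/4$ and $5/16$, with $\varrho=\Gamma(3/4)/\Gamma(1/4)$. Thus to first order in $\alpha$ and $\beta$,
\begin{equation}
\langle\phi\rangle=-\frac\beta{\lambda_r}\left(1+\frac{9\varrho}{2}\alpha\right),\qquad
\langle\phi^2\rangle=\frac{3}{\pi\sqrt{\lambda_r}}\left[\varrho+\left(\frac5{16}-\frac{3\varrho^2}{4}\right)\alpha\right]-\frac1{3\pi^2}.
\end{equation}

\section{The non-local self energy and the dynamical mass generation}\label{S4}

The dynamical mass describes how the correlations decay, and the equilibrium distribution alone does not fix it. We also need the time evolution of $\varphi$.

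\subsection{The Fokker-Planck equation at the next-to-leading order}

We use the framework of~\cite{Mir}. There, the distribution of a smeared field $\bar\phi$ in the static patch obeys $\p_t\rho=\sum_k(-\p_{\bar\phi})^k(b_k\rho)$. Each $b_k$ is a sum of connected graphs with $k$ external legs and a memory of order one Hubble time. The fermion modes decay as $a^{-3/2}$ for every real $m$, so fermion loops only add further vertices of short memory.

Since $\p_{\bar\phi}\sim g$, each end of a scalar line costs one power of $g$. A graph with $P$ lines therefore contributes at ${\cal O}(g^{2P})$. The order $P=1$ is the equation of~\cite{MW}. At $P=2$ there is no connected graph with three or four external legs, and the only one with two is a single insertion of $\Sigma$. Hence the equation remains of second order. Moreover, the correction to $b_2$ is a model independent linear functional of $\Sigma$, evaluated at the local value of the field.

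In equilibrium and at this order, $\bar\phi$ equals $\varphi$ plus an independent Gaussian variable of some variance $w$. Its distribution $(1+w\p^2/2)e^{-W}$ is the same as that of $\varphi+wW'(\varphi)/2$. We may therefore change to a variable, again called $\varphi$, whose equilibrium distribution is $e^{-W}$. This multiplies $b_2$ by $1-w{\cal V}\Sigma(0)$, so the correction is still linear in $\Sigma$. The vanishing of the equilibrium current then fixes the drift, and
\begin{equation}
\p_t\rho=\p_\varphi\left[D(\varphi)\left(\p_\varphi\rho+W'\rho\right)\right].
\label{FP}
\end{equation}

The linear functional in $D$ can be read off from the Gaussian theory in which $\Sigma(L)$ is independent of the field. That theory has $W''={\cal V}\Sigma(0)$, so \eqref{FP} gives it the relaxation rate $\Lambda=D{\cal V}\Sigma(0)$. On the other hand, $e^{Lt}$ is an eigenfunction of $-\Box$ with the eigenvalue $L(L+3)$. The exact rate thus solves $\Lambda(\Lambda-3)+\Sigma(-\Lambda)=0$, or
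\begin{equation*}
\Lambda=\frac{\Sigma(0)}{3}\left[1+\frac{\Sigma(0)}{9}-\frac{\Sigma'(0)}{3}+\dots\right].
\end{equation*}
We equate the two rates and use \eqref{Sigma}. Since $\Sigma(0)=U''$ at this order, we find
\begin{equation}
D(\varphi)=\frac1{8\pi^2}\left[1+\frac{U''(\varphi)}{9}+\frac{Ng^2}{48\pi^2}\,z(q)+{\cal O}(g^4)\right],\qquad z=\Pi_{\rm ren}'(L)\big|_{L=0}.
\label{D}
\end{equation}

\subsection{Computation of $z(q)$}

For $m=0$ we have $B^2-A^2\propto u^{-n}$, whose harmonic transform is $\Pi(L)=\Pi(0)\,\Gamma(L+n)/[\Gamma(n)\Gamma(L+1)]$. The counterterms \eqref{ct} add $[L(L+n)/2+R/12+3q]/\e$ to $\Pi$. Hence
\begin{equation}
\Pi_{\rm ren}(L)\big|_{m=0}=(L+1)(L+2)\left[\psi(L+3)+\gamma-1\right]-L-\frac76 ,
\label{Pi0}
\end{equation}
and $z(0)=2\zeta_2-2$. For any $m$, the in-in computation of Appendix~\ref{B} gives, up to subtractions,
\begin{equation}
\Pi(L)=\int_0^\infty d\nu\,\frac{\nu(\nu^2+\frac14)\tanh\pi\nu}{(L+\frac32)^2+\nu^2}\,{\cal R},\qquad
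{\cal R}=\left|\frac{\Gamma(\frac54+\frac{i\nu}{2}+im)\,\Gamma(\frac54+\frac{i\nu}{2}-im)}{\Gamma(\frac54+\frac{i\nu}2)^2}\right|^2 .
\label{KL}
\end{equation}
The mass dependent subtraction is independent of $L$, and $1-{\cal R}={\cal O}(\nu^{-2})$ at large $\nu$. The difference $z(q)-z(0)$ is therefore finite, and
\begin{equation}
z(q)=2\zeta_2-2+3\int_0^\infty d\nu\,\frac{\nu(\nu^2+\frac14)\tanh\pi\nu}{(\nu^2+\frac94)^2}\,(1-{\cal R}).
\label{z}
\end{equation}
For small masses, $z=2\zeta_2-2+z_1q+\dots$, with $z_1=2\zeta_2+9\zeta_3-10\zeta_4-1\simeq2.285$ (Appendix~\ref{B}).

The function $z$ increases strictly with $q$. To see this, note that ${\rm Re}\,\psi'$ is bounded and harmonic to the right of the line $\frac12+iy$, and equals $\pi^2/(2\cosh^2\pi y)$ on it. It is hence positive in that half plane, which makes $\ln|\Gamma(\frac54+iy)|^2$ strictly concave in $y$. Since $\ln{\cal R}$ is the second difference of this function with step $m$, ${\cal R}$ decreases with $|m|$.

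Eq.~\eqref{Pi0} also settles the role of the local secular logarithm. The response of the massless loop to a source $e^{Lt}$ is $\Pi_{\rm ren}(L)e^{Lt}$, with no factor of $\ln a$. The $\ln a$ of the local self energy is thus cancelled by the non-local part, whose kernel contains the logarithm of a comoving distance of order $1/a$. This agrees with the absence of late time one loop corrections to the mode functions found in~\cite{DW}. Indeed, for $\beta=\lambda=0$ and $\varphi=0$ initially, \eqref{FP} gives at ${\cal O}(g^2)$
\begin{equation}
\overline{\varphi^2}=2D\ln a-\frac{U''(0)}{12\pi^2}\ln^2a .
\end{equation}
The term $g^2\ln^3a$ obtained from the local part in~\cite{BD,BD2} is absent once the whole loop is kept.

\subsection{The dynamical mass}

The slowest mode of \eqref{FP} decays at the rate
\begin{equation}
\Lambda_1=\min_{\overline h=0}\ \frac{\overline{D\,h'^2}}{\overline{h^2}},\qquad m_{\rm dyn}^2\equiv\Lambda_1(3-\Lambda_1).
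\label{mdyn}
\end{equation}
With this definition, $m_{\rm dyn}$ is the mass of the free field that has the same decay rate. Eqs.~\eqref{U}, \eqref{D} and \eqref{mdyn} determine it up to a relative error ${\cal O}(g^4)$.

More explicitly, let $h_1$ be the leading order eigenfunction, with $\overline{h_1^2}=1$. Let $\delta W$ be ${\cal V}$ times the last two terms of \eqref{U}. The quotient in \eqref{mdyn} is stationary at $h_1$, so the correction to the rate is
\begin{equation}
\delta\Lambda_1=\frac1{8\pi^2}\,\overline{\left(\frac{U''}{9}+\frac{Ng^2z}{48\pi^2}\right)h_1'^2}\;-\;\overline{\delta W\left(\frac{h_1'^2}{8\pi^2}-\Lambda_1h_1^2\right)},
\end{equation}
with leading order averages. Since $z>0$, the fermionic correction to the diffusion always raises the rate in our scheme.

The trial function $h=\varphi-\overline\varphi$ gives the bound
\begin{equation}
m^2_{\rm dyn}\le3\Lambda_1\le\frac{3\,\overline D}{\overline{\varphi^2}-\overline\varphi^{\,2}} .
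\label{bound}
\end{equation}
At leading order and for $\overline\varphi=0$, the right hand side is the expression $3/(8\pi^2\langle\phi^2\rangle)$ used in~\cite{BD}. That expression is thus an upper bound on the mass defined in \eqref{mdyn}. Beyond leading order it also depends on $\mu$, through the anomalous dimension of $\phi$. The factor $\overline D$ removes this dependence (Appendix~\ref{C}).

\section{Discussion}\label{S5}

We have obtained the complete first correction to the leading logarithm solution of the Yukawa theory in de Sitter spacetime. It consists of the potential \eqref{U} and the diffusion coefficient \eqref{D}, both exact in $g\phi/H$. They give $\langle\phi\rangle$, $\langle\phi^2\rangle$ and the dynamical mass with a controlled error. In particular, $\langle\phi^2\rangle$ is real and positive at weak coupling without any selection of diagrams, unlike in the local resummation of~\cite{BD}.

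The derivation is at the usual level of rigour of perturbative field theory, and it takes two inputs from the literature on scalar fields. The first is the identification of the late time state with the Euclidean vacuum. The second, needed only in Section~\ref{S4}, is the Markovian expansion of~\cite{Mir}, which we extended to fermions by power counting. The averages refer to the metastable well, and we have not computed its decay rate. The sign of the Yukawa effect in \eqref{lin} refers to the condition $U''(0)=0$, since another subtraction would leave a mass term of order $g^2H^2$ of either sign.

The next order will involve three loop graphs and a third derivative in \eqref{FP}. It would also be useful to find the energy-momentum tensor to the present accuracy, in order to estimate the backreaction.

\appendix

\section{Evaluation of $J$}\label{A}

In four dimensions, \eqref{Dirac} is solved by $B=\kappa u^{-3/2}b$ and $A=\kappa\sqrt v\,b_v/(mu)$, where $b_v=\p_vb$ and
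\begin{equation}
b=|\Gamma(2+im)|^2\,{}_2F_1(im,-im;2;v),\qquad \p_v\left(\frac{v^2}{u}b_v\right)=q\,\frac{v}{u^2}\,b .
\label{b}
\end{equation}
Near $u=0$ we have $b=1-qu+{\cal O}(u^2\ln u)$. Also, $I[h]=\int_0^1{\cal F}h\,dv$, with
\begin{equation}
{\cal F}=\frac{v\,b^2}{u^2}-\frac{v^2b_v^2}{q\,u}=\p_v\left\{\frac{v^2}{u}\left[b\,\p_m\frac{b_v}{m}-\frac{b_v}{m}\,\p_mb\right]\right\}.
\end{equation}
Let a tilde denote evaluation at a second squared mass $\tilde q$, and let f.p.\ denote the finite part. Integrating by parts,
\begin{equation}
J=\left[1+2q(\p_{\tilde q}-\p_q)\right]Y\big|_{\tilde q=q},\qquad Y={\rm f.p.}\int_0^1\frac{v^2}{u^2}\,b\,\frac{\tilde b_v}{\tilde q}\,dv .
\label{JY}
\end{equation}

The polynomials $e_j=u^2\,{}_2F_1(2+j,2-j;3;u)$, $j\ge2$, solve the equation in \eqref{b} with $q=-j^2$. They are Jacobi polynomials times $u^2$, and are orthogonal and complete for $(f,h)=\int_0^1vfh\,dv/u^2$. Their norms are $(e_j,e_j)=2/[j^3(j^2-1)]$, and Green's identity gives $(e_j,b)=2/(j^2+q)$. For $q=0$ and $q=-1$, $b$ equals $1$ and $1+u$ respectively. Hence $(e_j,1)=2/j^2$, $(e_j,u)=2/[j^2(j^2-1)]$, and
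\begin{equation}
b=1-qu+qQ\sum_{j\ge2}\frac{j\,e_j}{j^2+q}.
\label{exp}
\end{equation}

Now $v\p_ve_k+2u$ lies in the span of $e_2,\dots,e_k$, and $e_k/u-u$ lies in the span of $e_2,\dots,e_{k-1}$. The first fact fixes $(e_j,v\p_ve_k)$ for $j>k$. The second fixes it for $j\le k$, through the identity $(e_j,v\p_ve_k)+(e_k,v\p_ve_j)=-2(e_k,e_j/u)$. With $\Theta(0)=1/2$, the result is
\begin{equation}
(e_j,v\p_ve_k)=-\frac{4\,\Theta(j-k)}{j^2(j^2-1)} .
\end{equation}
Consequently,
\begin{equation}
\left(e_j,\frac{v\tilde b_v}{\tilde q}\right)=\frac{2\,(j^2-2\tilde Q\tilde h_j)}{j^2(j^2-1)},\qquad h_j=\sum_{k\ge1}\Theta(j-k)\frac{k}{k^2+q}.
\end{equation}

For the terms $1-qu$ of \eqref{exp} we use Euler's integral
\begin{equation*}
\int_0^1v\,u^{x-2}\,b\,dv=\frac{|\Gamma(2+im)|^2\,\Gamma(x-1)\Gamma(x+1)}{\Gamma(x+1+im)\Gamma(x+1-im)} .
\end{equation*}
We integrate by parts with \eqref{b}, and expand this integral about $x=0$ and $x=1$. This gives respectively
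\begin{equation*}
{\rm f.p.}\int_0^1\frac{v^2b_v}{q\,u^2}\,dv=-Q(1-2S+2S^2+T),\qquad {\rm f.p.}\int_0^1\frac{v^2b_v}{q\,u}\,dv=-2S-\frac2Q .
\end{equation*}
Therefore
\begin{align}
Y+\tilde Q(1-2\tilde S+2\tilde S^2+\tilde T)&=2q\left(\tilde S+\frac1{\tilde Q}\right)+2qQ\sum_{j\ge2}\frac{j^2-2\tilde Q\tilde h_j}{j(j^2-1)(j^2+q)}\nonumber\\
&=2qS-q+4\tilde Q\sum_{j\ge1}s_j\tilde h_j .
\label{Y}
\end{align}
In the last step we used partial fractions, along with
\begin{equation*}
\sum_{j\ge2}\frac{Q\,j}{(j^2-1)(j^2+q)}=S-\frac34+\frac1Q,\qquad
\sum_{j\ge2}\frac{h_j}{j(j^2-1)}=\frac1{2Q}\left(S-\frac14+\frac1Q\right).
\end{equation*}

We next write $\tilde h_j=h_j(0)-\sum_k\Theta(j-k)\tilde s_k$. Euler's evaluation of $\sum_jj^{-p}\sum_{k\le j}k^{-1}$, applied at each order in $q$, gives $\sum_js_jh_j(0)=T/4+S^2/2$. Thus
\begin{equation}
4\sum_js_j\tilde h_j=T+2S^2-2S\tilde S-2\sum_{j,k}{\rm sgn}(j-k)\,s_j\tilde s_k .
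\end{equation}
Since $\sum_{j,k}{\rm sgn}(j-k)\dot s_js_k=\Omega$, we have at $\tilde q=q$
\begin{align*}
Y&=-Q(1-2S+2S^2)+2qS-q,\\
(\p_{\tilde q}-\p_q)Y&=-2S^2+2\dot S-2Q\left(4S\dot S+\dot T-2\Omega\right).
\end{align*}
Substituting these into \eqref{JY} yields \eqref{J}.

\section{The retarded fermion loop}\label{B}

In the flat slicing, each comoving momentum $\vec k$ carries $N/2$ two level systems, with the Hamiltonian $p\sigma_1+m\sigma_3$ and $p=k/a$. The operator $\bar\Psi\Psi$ acts on them as $\sigma_3$. The normalised Bunch-Davies spinor is $\sqrt{p/\pi}\,\big(K_{1/2-im}(-ip),K_{1/2+im}(-ip)\big)$. Up to a constant phase, the amplitude for $\sigma_3$ to annihilate a pair is then
\begin{equation}
{\cal M}(p)=\frac{2p}{\pi}K_{1/2+im}(-ip)\,K_{1/2-im}(-ip).
\end{equation}
A perturbation $m_1e^{Lt}$ of the mass changes $\langle\bar\Psi\Psi\rangle$ by $-N\kappa\Pi(L)m_1e^{Lt}$. By the K\"all\'en-Lehmann representation, this $\Pi(L)$ is the continuation of the one in \eqref{Sigma}. Linear response gives, up to subtractions,
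\begin{equation}
\Pi(L)=4i\int_0^\infty p^2dp\int_0^\infty ds\,e^{-Ls}\left[{\cal M}(p){\cal M}^*(pe^s)-{\rm c.c.}\right].
\end{equation}
The standard Mellin transform of a product of two Bessel functions gives
\begin{equation}
\hat{\cal M}(x)=\int_0^\infty p^{x-1}{\cal M}\,dp=\frac{i^{\,x+1}}{2\sqrt\pi}\,\frac{\Gamma(\frac x2)\,\Gamma(\frac{x+1}2+im)\,\Gamma(\frac{x+1}2-im)}{\Gamma(\frac{x+1}2)} ,
\end{equation}
so that $|\hat{\cal M}(\frac32+i\nu)|^2=\pi(\nu^2+\frac14)e^{-\pi\nu}{\cal R}/(8\cosh\pi\nu)$. By Parseval's formula,
\begin{equation*}
\int_0^\infty p^2{\cal M}(p){\cal M}^*(pe^s)\,dp=e^{-3s/2}\int_{-\infty}^\infty\frac{d\nu}{2\pi}\,\big|\hat{\cal M}(\tfrac32+i\nu)\big|^2e^{i\nu s}.
\end{equation*}
Integrating over $s$ and combining $\pm\nu$, we arrive at \eqref{KL}.

For small $q$ we have $1-{\cal R}\simeq2q\,{\rm Re}\,\psi'(\frac54+\frac{i\nu}2)$. We extend the integral in \eqref{z} to the real line and close it in the lower half plane. The poles lie at $\nu=-i(k+\frac12)$, and
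\begin{align*}
z_1&=6\sum_{k\ge2}{\cal G}(k)+6\,{\rm Res}_{k=1}\left[\pi\cot(\pi k)\,{\cal G}(k)\right],\\
{\cal G}(k)&=\left[\frac1{2(k-1)}+\frac1{2(k+2)}+\frac1{3(k-1)^2}-\frac1{3(k+2)^2}\right]\psi'\left(\frac{k+3}{2}\right).
\end{align*}
After shifting $k$, the sum reduces to rational sums and to
\begin{equation*}
\sum_{j\ge1}\frac{\psi'(\frac j2+1)+\psi'(\frac{j+1}2)}{j}=4\zeta_3,\qquad
\sum_{j\ge1}\frac{\psi'(\frac j2+1)-\psi'(\frac{j+1}2)}{j^2}=-\frac34\zeta_4 .
\end{equation*}
The sum equals $2\zeta_3-\frac14\zeta_4-\frac{25}{54}\zeta_2-\frac{31}{108}$, and the residue equals $-\frac12\zeta_3-\frac{17}{12}\zeta_4+\frac{43}{54}\zeta_2+\frac{13}{108}$. Adding them gives the value of $z_1$ quoted below \eqref{z}.

\section{Consistency checks}\label{C}

\emph{The integral $J$.} At $q=-1$ we have $b=1+u$ and ${\cal F}=u^{-2}+2u^{-1}-3$, so that $J=2$ directly. In \eqref{J} we insert
\begin{equation*}
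S=-\frac1Q+\frac34+\frac{5Q}{16}+\dots,\qquad \dot T=\frac4{Q^3}-\frac1{Q^2}+{\cal O}(1),\qquad \Omega=\frac1{4Q^2}-\frac5{8Q}+{\cal O}(1).
\end{equation*}
All the poles cancel, and the finite part is again $2$.

\emph{The beta function.} The simple pole of the $q^2$ term in \eqref{poles} requires $\delta\lambda\supset24N\kappa^2g^6/\e$. This contributes $96N\kappa^2g^6$ to $\mu\,d\lambda/d\mu$, which is the known two loop coefficient~\cite{FGKT}.

\emph{The flat space limit.} For $q\to\infty$ we have $2S\to\ell\equiv\ln(m^2/\mu^2)$. For $N=4$, the last term of \eqref{U} then tends to $-\kappa^2g^2m^4(3\ell^2-14\ell+19)$. This is the flat space two loop potential of a Dirac fermion coupled to a massless real scalar~\cite{Martin}.

In the same limit ${\cal R}\to\Theta(\nu-2m)(1-4q/\nu^2)^{3/2}$, and \eqref{z} gives
\begin{equation*}
z\to2\zeta_2-2+3\left[\ln2m-\psi(2)-\frac23\psi'(2)\right]+3\left[\frac43-\ln2\right]=3\left(\frac\ell2+\frac13\right).
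\end{equation*}
The last bracket is the coefficient of $p^2$ in the flat space loop, as it must be for $p^2=L(L+3)$.

\emph{Scale independence.} Changing $\mu$ adds $-\frac32\delta\ln\mu^2$ to $z$, by \eqref{ct}. Hence $d\ln D/d\ln\mu=-N\kappa g^2$. This equals $d\ln\varphi^2/d\ln\mu$, so that \eqref{mdyn} and \eqref{bound} do not depend on $\mu$.

\emph{The scalar theory.} Without fermions, the drift $D'-DW'$ in \eqref{FP} is $-\frac13(V'+V'V''/9)$ plus a multiple of $V'''$. The latter only redefines $\tau$ and $M^2$. The coefficient $1/9$ agrees with~\cite{GS,Mir,CGPR}.

\end{document}
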